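\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\renewcommand{\SS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\renewcommand{\th}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\widetilde{\varphi}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the Weierstrass model of odd supercurves of genus $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Polishchuk's theorems on the standard family of odd supercurves of genus $1$:
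its algebraic model, its extension to a family of stable supercurves that is \'etale over the moduli stack,
and the formulas for its Gauss-Manin connection. The first two are obtained from a single uniformization,
which remains valid on the nodal fiber. The third is read off from two explicit primitives.
\end{abstract}

\maketitle

\section{Introduction}

Supercurves of genus $1$ with an odd spin structure depend on an even modulus $\tau$ and an odd modulus $\vp$.
They form a standard family $X\to S$ with a Neveu-Schwarz (NS) puncture $p$, whose function theory was developed
by Levin \cite{Levin}, Rabin and Freund \cite{RF}, and Rabin \cite{Rabin}.
Polishchuk \cite[Theorems 2.4, 2.6, 3.6]{P} proved three theorems about this family.
It is a blow-up of an explicit cubic in $\P^{2|1}$.
The blow-up extends over $q=e^{2\pi i\tau}=0$ as a family of stable supercurves, whose classifying map is bijective on tangent spaces.
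Finally, the Gauss-Manin connection has constant coefficients in an explicit basis.
In this note we reprove all three (see Theorems \ref{model-thm}, \ref{stable-thm} and \ref{GM-thm}).

The blow-up turns out to consist of two ordinary Weierstrass charts, glued by a shear of the odd coordinate (see Lemma \ref{charts-lem}).
One cancellation of poles shows that $\C^{1|1}$ maps to it for all $|q|<1$, including $q=0$.
Modulo $\vp$ this map is the classical uniformization, so it is a local isomorphism onto the complement of the node
(see Lemma \ref{unif-lem}). This gives the algebraic model, and it gives superconformal coordinates on the whole smooth locus at once.
No separate checks of non-integrability and no formal gluing at infinity are needed.

The longest part of the argument in \cite{P} is the calculation of the Kodaira-Spencer map. There the vector fields
$\pa_\tau$ and $\pa_\vp$ are lifted to $X-p$, and the lifts are shown to extend over the nodal fiber. We do not use this map.
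The moduli stack has dimension $1|1$, so it is enough to see that two first order deformations are nontrivial.
For the even one this is classical. For the odd one it holds because a curve of arithmetic genus $1$ has no function
with a single simple pole. Smooth and nodal fibers are treated together.

For the Gauss-Manin connection, \cite{P} develops a general recipe and applies it by lifting two differentials to $1$-forms
on the total space. We write down primitives of these differentials instead, and find that their periods are $(1,\tau)$ and $(0,1)$.
The general recipe, which concerns arbitrary supercurves, is neither used nor reproved here.

Several ingredients come from earlier work. The substitution $\tau\mapsto\tau+\th\vp$ is used in \cite{RF}.
Rabin \cite{Rabin} uses the function $\Psi_1$, notes that $\th$ does not extend to a holomorphic function when $\vp\neq 0$,
and computes the periods of holomorphic differentials by means of primitives.
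The functions $x,y,\psi,\xi$, the derivation of the cubic equation by substitution, and the remark that the even
tangent direction is a classical matter are taken from \cite{P}. No result of \cite{P} is assumed.
Apart from classical facts on elliptic curves and standard supergeometry, we use only the smoothness and the dimension
of the moduli stack of stable supercurves.

\bigskip

\noindent
{\it Conventions}.
We work with complex analytic superspaces. The notation $\OO(X-p)$ and $\om_{X/S}(X-p)$ refers to sections with a pole
of finite order along $p$. In superconformal coordinates $(z,\th)$ we set $D=\pa_\th+\th\pa_z$, and the structure derivation
with values in the relative Berezinian is $\de(g)=[dz|d\th]\cdot Dg$. We write $\ka=2\pi i$ and fix a square root $\ka^{1/2}$.

\section{The standard family and its compactification}

\subsection{Weierstrass functions}\label{W-sec}

The following facts are classical (see \cite[App.\ 1]{Katz}, \cite[Ch.\ I, V]{Sil}).
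Let $\wp$ and $\zeta$ be the Weierstrass functions of the lattice $\Z+\Z\tau$, and let $E_2,E_4,E_6$ be the normalized
Eisenstein series in $q=e^{\ka\tau}$. A prime denotes $\pa_z$ and a dot denotes $\pa_\tau=\ka q\pa_q$. Put
$$a=\frac{E_4}{12},\quad b=-\frac{E_6}{216},\quad c=\frac{E_2}{12},\qquad
P=\ka^{-2}\wp,\quad Q=\ka^{-3}\wp',\quad \zeta_1=-\ka^{-1}\zeta-\ka cz.$$
Then
\begin{gather}
Q^2=4P^3-aP-b,\qquad P'=\ka Q,\qquad Q'=\ka(6P^2-a/2),\qquad \zeta_1'=\ka(P-c),\label{W-eq}\\
\zeta_1(z+1,\tau)=\zeta_1(z,\tau),\qquad \zeta_1(z+\tau,\tau)=\zeta_1(z,\tau)+1,\label{zeta-eq}\\
q\pa_qa=4ca+6b,\qquad q\pa_qb=6cb+a^2/3,\qquad a^3-27b^2=q\prod_{n\ge1}(1-q^n)^{24}.\label{Ram-eq}
\end{gather}
In the variable $v=\ka z$, the expansions at the origin are
\begin{equation}\label{exp-eq}
P=v^{-2}+\frac{a}{20}v^2+O(v^4),\qquad \zeta_1=-v^{-1}-cv+\frac{a}{60}v^3+O(v^5).
\end{equation}
We also need the identities (cf.\ \cite{FS})
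\begin{equation}\label{FS-eq}
\dot P+\zeta_1P'=\ka(2P^2+2cP-a/3),\qquad \dot Q+\zeta_1Q'=3\ka(P+c)Q.
\end{equation}
Both sides of the first one are elliptic, because $\dot P(z+\tau,\tau)=\dot P-P'$.
By \eqref{exp-eq}, both equal $\ka(2v^{-4}+2cv^{-2}-2a/15)+O(v^2)$, so they coincide.
The second identity follows by differentiating the first in $z$.

Let $\De$ be the disk $|q|<1$, and let $W\subset\P^2\times\De$ be the family of cubics $y^2=4x^3-ax-b$.
The fibers $W_q$ are smooth, except that $W_0$ is irreducible with one node $\nu$.
The functions $P,Q,\zeta_1$ extend meromorphically to $\C\times\De$, with poles only at the lattice points
(at $z\in\Z$ when $q=0$). The map $z\mapsto(1:P:Q)$ is a surjective local isomorphism
\begin{equation}\label{Tate-eq}
\C\times\De\to W-\nu,
\end{equation}
which identifies $W_q$ with $\C/(\Z+\Z\tau)$ for $q\ne0$, and $W_0-\nu$ with $\C/\Z$.

\subsection{Functions on the standard family}\label{fun-sec}

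Let $S=\{\operatorname{Im}\tau>0\}\times\C^{0|1}$ and $\ov S=\De\times\C^{0|1}$, with the odd coordinate $\vp$ in both cases.
The standard family $\pi:X\to S$ is the quotient of $\C^{1|1}\times S$ by the transformations
\begin{equation}\label{action-eq}
\alpha:(z,\th)\mapsto(z+1,\th),\qquad \beta:(z,\th)\mapsto(z+\tau+\th\vp,\th+\vp),
\end{equation}
which preserve $D$. The puncture $p$ is given by $z=\th=0$, and $X_\tau$ is the restriction of $X$ to $\{\tau\}\times\C^{0|1}$.

For a function $h(z,\tau)$, set
$$\hat h=h(z,\tau+\th\vp)=h+\th\vp\,\dot h.$$
The map $h\mapsto\hat h$ is a ring homomorphism, and $\vp\hat h=\vp h$.
Observe that $\th\vp$ is invariant under \eqref{action-eq}, and that $\beta$ shifts $z$ by exactly $\tau+\th\vp$.
Hence $\hat P$ and $\hat Q$ are invariant, while \eqref{zeta-eq} gives
\begin{equation}\label{hatzeta-eq}
\alpha^*\hat\zeta_1=\hat\zeta_1,\qquad \beta^*\hat\zeta_1=\hat\zeta_1+1.
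\end{equation}
It follows that
$$\Psi_1=\th-\vp\zeta_1,\qquad \Psi_2=D\hat\zeta_1=\th\zeta_1'+\vp\dot\zeta_1$$
belong to $\OO(X-p)$. With the normalizations of \cite{P}, put
$$\psi=\ka^{1/2}\Psi_1,\qquad \tvp=\ka^{1/2}\vp,\qquad \eps=\psi\tvp=\ka\th\vp,$$
$$x=(1-2c\eps)\hat P,\qquad y=(1-3c\eps)\hat Q,\qquad \wt D=\ka^{-1/2}(1-c\eps)D.$$
All of these are defined meromorphically on $\C^{1|1}\times\ov S$. Note that $\eps\psi=\eps\tvp=0$.

\begin{lemma}\label{rel-lem}
The functions $x,y,\psi$ satisfy
\begin{equation}\label{F-eq}
F:=y^2-4x^3+(a+6b\,\psi\tvp)x+\Bigl(b+\frac{a^2}{3}\psi\tvp\Bigr)=0,
\end{equation}
\begin{equation}\label{D-eq}
\wt Dx=y\psi+\tvp\Bigl(2x^2-\frac a3\Bigr),\qquad
\wt Dy=\Bigl(6x^2-\frac a2\Bigr)\psi+3\tvp xy,\qquad
\wt D\psi=1+\tvp\psi x.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ram-eq} we have $(1-4c\eps)\hat a=a+6b\eps$ and $(1-6c\eps)\hat b=b+a^2\eps/3$.
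So \eqref{F-eq} is the relation $\hat Q^2=4\hat P^3-\hat a\hat P-\hat b$ multiplied by $1-6c\eps$.

Applying $D$ to $(1-kc\eps)\hat h=h+\th\vp(\dot h-k\ka ch)$ and substituting $\th=\Psi_1+\vp\zeta_1$, we get
$$\ka\wt D\bigl((1-kc\eps)\hat h\bigr)=\psi h'+\tvp(\dot h+\zeta_1h'-k\ka ch).$$
Take $(h,k)=(P,2)$ and $(Q,3)$, and use \eqref{W-eq} and \eqref{FS-eq}. This gives the first two formulas in \eqref{D-eq},
since $P,Q$ may be replaced by $x,y$ in any multiple of $\psi$ or $\tvp$.
Finally, $\wt D\psi=(1-c\eps)(1-\th\vp\zeta_1')=1-\eps x$.
\end{proof}

\subsection{The algebraic model}

Let $C\subset\P^{2|1}_{\ov S}$ be the cubic obtained by homogenizing \eqref{F-eq}, with $(x_0:x_1:x_2:\phi)=(1:x:y:\psi)$.
Define $\ov X$ to be the blow-up of $C$ at the ideal
\begin{equation}\label{ideal-eq}
\Bigl(\frac{\phi}{x_2}+2\tvp\frac{x_1^2}{x_2^2},\ \frac{x_0}{x_2}\Bigr),
\end{equation}
which is supported at $x_0=x_1=0$.

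\begin{lemma}\label{charts-lem}
The blow-up $\ov X$ is the union of two hypersurfaces in $\A^{2|1}_{\ov S}$,
$$U_0:\ F(x,y,\psi)=0,\qquad\quad
U_\infty:\ u-4t^3+(a+6b\,\xi\tvp)u^2t+\Bigl(b+\frac{a^2}{3}\xi\tvp\Bigr)u^3=0,$$
glued by
\begin{equation}\label{glue-eq}
u=1/y,\qquad t=x/y,\qquad \xi=\psi+2\tvp x^2/y.
\end{equation}
The same description holds for the blow-up of the pull-back of $C$ to $S$ or to $\{\tau\}\times\C^{0|1}$.
\end{lemma}

\begin{proof}
The open sets $x_0\ne0$ and $x_2\ne0$ cover $C$. The first is $U_0$, and the blow-up does not change it.
On the second put $u=x_0/x_2$ and $t=x_1/x_2$, so that the ideal is $(\chi,u)$ with $\chi=\phi/x_2+2\tvp t^2$.
Since $\chi^2=0$, the blow-up has only one chart there. Its ring is $\OO_C[\xi]\subset\OO_C[u^{-1}]$, where $\xi=\chi/u$.
This ring is generated by $u,t,\xi$. These elements satisfy the equation of $U_\infty$, which is $F/y^3=0$ because $\xi\tvp=\psi\tvp$.
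We get a surjection from the ring of $U_\infty$ onto $\OO_C[\xi]$, and it becomes bijective once $u$ is inverted.
The ring of $U_\infty$ is free over $\OO_{\ov S}[u,\xi]$ with basis $1,t,t^2$. So $u$ is not a zero divisor in it,
and the surjection is injective. The argument is the same over the other two bases.
\end{proof}

Thus $\ov X$ is flat over $\ov S$, and its reduction modulo $\vp$ is $W\times\A^{0|1}$.
In particular, $\ov X\to\ov S$ is proper, relatively Cohen-Macaulay, and smooth away from $\nu$.
Let $\ov p$ be the section $u=t=\xi=0$.

\begin{lemma}\label{unif-lem}
The functions $x,y,\psi$ define a surjective local isomorphism
$$\rho:\C^{1|1}\times\ov S\to\ov X-\nu$$
over $\ov S$, which sends the section $z=\th=0$ to $\ov p$.
\end{lemma}

\begin{proof}
Away from the poles, $(x,y,\psi)$ is a map to $U_0$ by \eqref{F-eq}.
Near $z=0$ the functions $z^2x$ and $z^3y$ are regular and invertible, so $u$ and $t$ are regular and divisible by $z$. Moreover,
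$$\xi=\ka^{1/2}\th+\tvp\,(2P^2/Q-\zeta_1).$$
By \eqref{exp-eq}, both $2P^2/Q$ and $\zeta_1$ are of the form $-v^{-1}+O(v)$. Hence $\xi$ is regular and lies in the ideal $(z,\th)$.
So $\rho$ extends across $z=0$ as a map to $U_\infty$, and it extends across the other poles by invariance under \eqref{action-eq}.

Modulo $\vp$, the map $\rho$ is the product of \eqref{Tate-eq} with $\th\mapsto\ka^{1/2}\th$.
Therefore its image is $\ov X-\nu$ and its differential is invertible at every point.
\end{proof}

\begin{theorem}\label{model-thm}
(i) The algebra $\OO(X-p)$ over $\OO(S)$, and the algebra $\OO(X_\tau-p)$ over $\C[\vp]$, are generated by $x,y,\psi$
subject to the single relation \eqref{F-eq}. Each has the basis
\begin{equation}\label{basis-eq}
x^n,\quad yx^n,\quad x^n\psi,\quad yx^n\psi\qquad(n\ge0),
\end{equation}
and $\wt D$ acts by \eqref{D-eq}.

\noindent
(ii) The map $(1:x:y:\psi)$ extends to a regular morphism from $X$ (resp., $X_\tau$) to the pull-back of $C$,
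and identifies $X$ (resp., $X_\tau$) with the blow-up of this cubic at the ideal \eqref{ideal-eq}.
\end{theorem}

\begin{proof}
(i) Modulo $\vp$, an element of either algebra is $g_0+\th g_1$, where $g_0,g_1$ are elliptic functions with poles only on the lattice.
Every such elliptic function is a unique combination of the $P^n$ and $QP^n$ (with coefficients holomorphic in $\tau$, in the case of $X$).
So the monomials \eqref{basis-eq} reduce to a basis of the functions on the locus $\vp=0$.
Subtracting a unique combination of them, with coefficients independent of $\vp$, we bring any element to the form $\vp g$.
Here $g \bmod\vp$ is again a function on the locus $\vp=0$, so it too has a unique expansion.
Thus \eqref{basis-eq} is a basis. Since $F$ is monic quadratic in $y$, the same monomials span the quotient of the polynomial algebra by $F$.
Hence there are no further relations. The action of $\wt D$ was found in Lemma \ref{rel-lem}.

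\noindent
(ii) Over $S$ the map $\rho$ is invariant under \eqref{action-eq}, so it descends to a local isomorphism $X\to\ov X\times_{\ov S}S$.
This map is bijective on points by Section \ref{W-sec}, so it is an isomorphism. It remains to apply Lemma \ref{charts-lem}.
\end{proof}

\subsection{The compactification}

We use the definition of \cite[Sec.\ 2.2]{FKP}. A stable supercurve with one NS puncture is a proper, flat, relatively Cohen-Macaulay
morphism $Y\to T$, with a section and an $\OO_T$-linear derivation $\de:\OO_Y\to\om_{Y/T}$ to the relative dualizing sheaf, such that:
\begin{itemize}
\item[(a)] on a fiberwise dense open set containing the section, $Y/T$ is smooth of dimension $1|1$
and $\de$ comes from a superconformal structure;
\item[(b)] on every fiber, $\de$ induces an isomorphism $\OO^-\to\om^-$ of the odd parts;
\item[(c)] the bosonic truncation of every fiber is a stable pointed curve.
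\end{itemize}
Stable supercurves of genus $g$ with $n$ NS punctures form a smooth Deligne-Mumford superstack $\ov\SS_{g,n}$
of dimension $3g-3+n\,|\,2g-2+n$ (see \cite[Theorem A]{FKP} and \cite[Sec.\ 7.3]{MZ}).
In particular, the odd component $\ov\SS^{odd}_{1,1}$ is smooth of dimension $1|1$.

\begin{theorem}\label{stable-thm}
The superconformal structure of $X$ makes $(\ov X\to\ov S,\ov p)$ a family of stable supercurves of genus $1$ with one NS puncture.
The sheaf $\om_{\ov X/\ov S}$ is trivial, and the classifying map $\ov S\to\ov\SS^{odd}_{1,1}$ is an isomorphism on all tangent spaces.
\end{theorem}

\begin{proof}
{\bf Step 1.} The Berezinian.

By adjunction, the Poincar\'e residue of $[dx\,dy|d\psi]/F$ generates $\om_{U_0/\ov S}$ everywhere, including at the node.
Since $\pa_yF=2y$, a constant multiple $\ov s$ of this residue equals $[dx|d\psi]/y$ where $y\ne0$.
To find $\rho^*\ov s$, change coordinates from $(z,\th)$ to $(z,\psi)$ and then to $(x,\psi)$. Both Jacobian matrices are triangular.
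We have $\pa_\th\psi=\ka^{1/2}$. At fixed $\psi$ the function $\eps=\psi\tvp$ is constant, so $\pa_zx=\ka(1+c\eps)y$. Hence
\begin{equation}\label{s-eq}
\rho^*\ov s=\ka^{1/2}(1+c\eps)\,[dz|d\th].
\end{equation}
The right-hand side is a regular generator near $z=0$. By Lemma \ref{unif-lem}, $\ov s$ extends to a trivialization of $\om_{\ov X/\ov S}$.

\smallskip
\noindent
{\bf Step 2.} The structure derivation.

The formulas \eqref{D-eq} define an odd derivation of $\OO_{\ov S}[x,y,\psi]$. It satisfies
$$\wt DF=2y\,\wt Dy+(a-12x^2)\wt Dx+\tvp(6bx+a^2/3)=6\tvp xF,$$
so it is a vector field on $U_0$. Put $\de=\ov s\cdot\wt D$. By \eqref{s-eq} and the definition of $\wt D$,
$$\rho^*\de=[dz|d\th]\cdot D.$$
By Lemma \ref{unif-lem}, $\de$ therefore extends across $\ov p$, and $(z,\th)$ are superconformal coordinates for it
near every point of $\ov X-\nu$. This proves (a), and also (b) away from $\nu$.
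Near $\nu$, the odd parts of $\OO$ and $\om$ on the fiber $W_0\times\A^{0|1}$ are free over $\OO_{W_0}$, with generators $\psi$ and $\ov s$.
By \eqref{D-eq} we have $\de(\psi g)=\ov sg$ for $g\in\OO_{W_0}$, which gives (b). Condition (c) is clear.
The spin structure $\OO^-$ on each fiber is trivial, hence odd.

\smallskip
\noindent
{\bf Step 3.} Tangent spaces.

Fix $q\in\De$, possibly $q=0$. The tangent map is an even linear map between spaces of dimension $1|1$.
So it suffices to show that the first order deformations along $\pa_q$ and along $\pa_\vp$ are both nontrivial.

Suppose that the first one is trivial. Then so is the underlying first order deformation of the pointed cubic $W_q$.
Isomorphisms of pointed cubics in the form $y^2=4x^3-ax-b$ are scalings $(x,y)\mapsto(\mu^2x,\mu^3y)$ (see \cite{Del}).
Hence $(\pa_qa,\pa_qb)$ is a multiple of $(2a,3b)$. This contradicts \eqref{Ram-eq}, which gives
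$$2a\,\pa_qb-3b\,\pa_qa=\frac23\prod_{n\ge1}(1-q^n)^{24}\ne0.$$

Suppose that the second one is trivial. Then the odd coordinate of $W_q\times\A^{0|1}$ lifts to a global odd function on
the restriction of $\ov X$ to $\{q\}\times\C^{0|1}$. In the two charts this function equals $\psi+\tvp g_0$ and $\xi+\tvp g_\infty$,
where $g_0$ and $g_\infty$ are regular on the corresponding charts of $W_q$. By \eqref{glue-eq},
$$g_0=g_\infty+2x^2/y.$$
So $g_0$ has a simple pole at infinity and no other poles. This is impossible, since $W_q$ is an integral curve of arithmetic genus $1$,
and so $h^0(W_q,\OO(\infty))=1$.
\end{proof}

\section{Periods and the Gauss-Manin connection}

\subsection{Cohomology and periods}

Let $\HH^1_{X/S}=R^1\pi_*\Omega^\bullet_{X/S}$. By the relative Poincar\'e lemma, $\Omega^\bullet_{X/S}$ is a resolution of $\pi^{-1}\OO_S$.
So is the complex $\de:\OO_X\to\om_{X/S}$, as one sees from the formula
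\begin{equation}\label{prim-eq}
D(g+\th h)=h+\th g'\qquad(g,h\text{ independent of }\th).
\end{equation}
Thus $\HH^1_{X/S}=R^1\pi_*\C\otimes\OO_S$. Sections of $R^1\pi_*\C$ lift to the cohomology of the absolute de Rham complex,
so they are horizontal for the Gauss-Manin connection $\nabla$.
Let $(e,f)$ be the horizontal basis dual to the cycles $(\alpha,\beta)$ given by \eqref{action-eq}.

Removing a point from a torus does not change its first homology. So every $\Phi\in\om_{X/S}(X-p)$ has a class
$$[\Phi]=e\cdot A+f\cdot B,$$
where the periods $A,B\in\OO(S)$ are the increments along $\alpha,\beta$ of a multivalued primitive, that is, of a solution of $\de(G)=\Phi$.
If both periods vanish, then $G$ is single-valued on the fibers of $X-p$, and by \eqref{prim-eq} it has a pole of finite order at $p$.
Requiring the constant term of its Laurent expansion to vanish makes $G$ unique, hence globally defined. Therefore the map
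\begin{equation}\label{per-eq}
\om_{X/S}(X-p)/\de\OO(X-p)\to H^0(S,\HH^1_{X/S}),\qquad \Phi\mapsto[\Phi],
\end{equation}
is injective. The identification used in \cite[Prop.\ 3.2]{P} goes in the opposite direction, by restricting a class to $X-p$.

\subsection{The connection}

Let $s=\de(\th)=[dz|d\th]$, which is a global generator of $\om_{X/S}$.

\begin{theorem}\label{GM-thm}
The map \eqref{per-eq} is an isomorphism, the classes of $s\Psi_1$ and $s\Psi_2$ form a basis of $\HH^1_{X/S}$, and
$$\nabla_\tau[s\Psi_1]=[s\Psi_2],\qquad \nabla_\tau[s\Psi_2]=0,\qquad \nabla_\vp[s\Psi_1]=\nabla_\vp[s\Psi_2]=0.$$
\end{theorem}

\begin{proof}
We have
$$s\Psi_1=\de(z-\th\vp\zeta_1),\qquad s\Psi_2=\de(\hat\zeta_1).$$
By \eqref{action-eq} and \eqref{hatzeta-eq}, the first primitive has increments $1$ and $(\tau+\th\vp)-\th\vp=\tau$,
and the second has increments $0$ and $1$. Hence
\begin{equation}\label{classes-eq}
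[s\Psi_1]=e+f\tau,\qquad [s\Psi_2]=f.
\end{equation}
All the assertions follow, since $(e,f)$ is a horizontal basis.
\end{proof}

\begin{cor}
The horizontal basis dual to $(\alpha,\beta)$ is $e=[s\Psi_1-s\Psi_2\tau]$, $f=[s\Psi_2]$.
The global differentials $s$ and $s\th\vp$ have the classes
$$[s]=f\vp,\qquad [s\th\vp]=e\vp+f\tau\vp.$$
\end{cor}

\begin{proof}
The first assertion restates \eqref{classes-eq}. For the second, take the primitives $\th$ and $z\vp$.
\end{proof}

\end{document}
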